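\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\renewcommand{\k}{\kappa}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sacks}{\mathbb{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\set}[2]{\left\{#1 \colon #2\right\}}
\newcommand{\seq}[2]{\left\langle #1 \colon #2\right\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bor}{\mathfrak{sp}(\mathrm{Borel})}
\newcommand{\ban}{\mathfrak{sp}(\mathrm{Banach})}
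\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}

\begin{document}

\title[Condensing without partitioning]{Condensing Banach spaces without partitioning the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Problem 1 of the Scottish Book asks which Banach spaces admit a continuous bijection onto a compact metric space. For an uncountable density $\k<\aleph_\w$, this is known to happen exactly when $\R$ can be partitioned into $\k$ Borel sets.

We show that this criterion can fail at $\aleph_\w$, answering two questions of Brian. After $\k\geq\aleph_2$ Sacks reals are added side by side to a model of $\ch$, every Banach space of density $\k$ admits a continuous bijection onto the Hilbert cube, while every uncountable partition of $\R$ into Borel sets has size $\aleph_1$ or $\continuum$. Relative to large cardinals, the criterion can also fail at $\aleph_{\w+1}$.
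\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways in which an uncountable cardinal can be visible in a compact metric space: as the size of a partition into Borel sets, and as the weight of a finer, completely metrizable topology. A \emph{condensation} is a continuous bijection. In the first problem of the Scottish Book \cite{Scottish}, Banach asked when a metric space, and in particular a Banach space, condenses onto a compact metric space.

Consider the following two sets of uncountable cardinals:
\begin{align*}
\ban &= \{\k>\aleph_0 \colon \text{some Banach space of density }\k \\
&\hspace{28mm}\text{condenses onto a compact metric space}\},\\
\bor &= \set{\k>\aleph_0}{\R\text{ has a partition into }\k\text{ Borel sets}}.
\end{align*}
Neither has a member above $\continuum$. The second contains $\continuum$, and by a theorem of Hausdorff \cite{Hausdorff} it contains $\aleph_1$. It does not change if $\R$ is replaced by another uncountable Polish space.

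Earlier work on the nonseparable case of Banach's problem ties these sets closely together. Banakh and Plichko \cite{BP} proved that $\aleph_1\in\ban$, and more generally $\bor\sub\ban$ (see Osipov \cite{Osipov1,Osipov2}). In the other direction, if a space is partitioned into $\k$ Polish subspaces, then a condensation onto a compact metric space carries them to $\k$ Borel sets. Every completely metrizable space of uncountable weight $\k$ has such a partition if $\k<\aleph_\w$, or if $\cf(\k)>\w$ and $0^\dagger$ does not exist \cite{Cov}. So the two sets agree at all of these cardinals (see \cite{BM}, \cite[Theorem 4.7]{Spectrum}, and \cite{Osipov2}).

This argument is not available when $\cf(\k)=\w$, because the Baire space $\k^\w$ then cannot even be covered by $\k$ Polish spaces \cite{BM,Cov}. Brian asked whether, for such $\k$, a condensation $\k^\w\to\R$ nevertheless implies $\k\in\bor$, and in particular whether $\aleph_\w$ can be a counterexample \cite[Questions 4.8 and 4.9]{Spectrum}.

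Suppose $\ch$ holds and $\k\geq\aleph_2$, and force with the countable support product of $\k$ copies of Sacks forcing. Our main results are that, in the extension:
\begin{itemize}
\item[$\circ$] The space $\k^\w$ condenses onto $\R$, and every Banach space of density $\k$ condenses onto the Hilbert cube. No cardinal strictly between $\aleph_1$ and $\k$ belongs to $\ban$.

\vspace{1mm}

\item[$\circ$] $\bor=\{\aleph_1,\continuum\}$, where $\continuum$ is the value of $\k^{\aleph_0}$ in the ground model.
\end{itemize}
The first is proved in Section~\ref{sec:condense} and the second in Section~\ref{sec:partition}. Sections~\ref{sec:banach} and \ref{sec:sacks} contain the topological and forcing lemmas that we need.

Taking $\k=\aleph_\w$ answers both of Brian's questions, without large cardinals. It also follows that $\bor$ does not determine $\ban$, and that the assumption about $0^\dagger$ above cannot be dropped, provided large cardinals are consistent (Corollaries~\ref{cor:gch} and \ref{cor:regular}).

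\section{From $\k^\w$ to Banach spaces}\label{sec:banach}

Cardinals are given the discrete topology. In this section we show, in $\mathsf{ZFC}$, that a condensation of $\k^\w$ onto the Cantor space yields condensations of Banach spaces. We use two theorems of Stone \cite[Sections 2 and 3]{Stone}.

\begin{lemma}\label{lem:stone}
Let $\k$ be an infinite cardinal.
\begin{enumerate}
\item If $B$ is a Borel subset of a completely metrizable space of weight $\leq\k$, then some closed subset of $\k^\w$ condenses onto $B$.
\item If $Z\sub\k^\w$ is closed and nonempty, and every nonempty open subset of $Z$ contains a closed discrete set of size $\k$, then $Z\approx\k^\w$.
\end{enumerate}
\end{lemma}

The next result is a nonseparable relative of Pytkeev's theorem \cite{Pytkeev} that a separable absolute Borel space which is not $\sigma$-compact condenses onto the Hilbert cube.

\begin{theorem}\label{thm:cube}
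Let $\k$ be uncountable, and suppose $\k^\w$ condenses onto $2^\w$. If $X$ is a completely metrizable space of weight $\k$ containing a closed copy of $\k^\w$, then $X$ condenses onto $[0,1]^\w$. In particular, this is true of every Banach space of density $\k$.
\end{theorem}
\begin{proof}
A condensation $\k^\w\to2^\w$ induces a condensation of the metric cone over $\k^\w$ onto the cone over $2^\w$. The former cone is complete and contains the hedgehog with $\k$ spines, and the latter is compact. Taking countable powers, we obtain a condensation $b:Z\to P$, where $P$ is compact metrizable and $Z$ is completely metrizable of weight $\k$. By Kowalsky's hedgehog theorem \cite[Theorem 4.4.9]{Engelking} we may assume $X\sub Z$. Then $X$ is a $G_\delta$ in $Z$.

Let $I=[0,1]^\w$, and write $u=^*v$ if $u,v\in I$ agree in all but finitely many coordinates. Embedding $\w\times P$ in $I$ and repeating each coordinate infinitely often gives continuous maps $j_n:P\to I$ such that $j_n(p)=^*j_{n'}(p')$ only if $(n,p)=(n',p')$. Let
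$$\Sigma_n=\set{u\in I}{u=^*j_n(p)\text{ for some }p\in P}.$$
These sets are $\sigma$-compact and pairwise disjoint. They do not cover $I$, since they contain no point whose coordinates are all distinct. The projection to $I$ condenses the Borel set
$$\Sigma_n'=\set{(u,z)\in I\times Z}{u=^*j_n(b(z))}$$
onto $\Sigma_n$.

Because $\k^\w\approx\w\times\k^\w$, Tietze's theorem gives a continuous $\rho:X\to[0,\infty)$ such that each $\rho^{-1}(n)$, $n<\w$, contains a closed copy of $\k^\w$. Let $X_n=\rho^{-1}[0,n]$ and $X_{-1}=\emptyset$. We define a continuous map $h$ on the $X_n$ by recursion, along with sets $R_n\sub I$, each the image of a closed subset of $\k^\w$ under a condensation. We begin with the Borel set $R_0=I\setminus\bigcup_n\Sigma_n$.

Given $R_n$ and $h\rest X_{n-1}$, choose a closed $F_n\sub\rho^{-1}(n)$ that condenses onto $R_n$, and let $h\rest F_n$ be such a condensation. Now $h$ is continuous on the nonempty closed set $E_n=X_{n-1}\cup F_n$, so it has a continuous extension $\bar h:X_n\to I$. For $x\in X_n$ and $m<\w$, put
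$$h(x)_m=(1-t)\,\bar h(x)_m+t\,j_n(b(x))_m,\quad\text{where }t=\min\{1,m\cdot\mathrm{dist}(x,E_n)\}.$$
This is continuous and agrees with the previous definition on $E_n$. If $x$ belongs to $L_n=X_n\setminus E_n$, then $h(x)=^*j_n(b(x))$. Hence $h$ maps $L_n$ injectively into $\Sigma_n$. Let $R_{n+1}=\Sigma_n\setminus h[L_n]$. The Borel set $\Sigma_n'\setminus\set{(h(x),x)}{x\in L_n}$ condenses onto $R_{n+1}$, so Lemma~\ref{lem:stone}(1) allows the recursion to continue.

The interiors of the $X_n$ cover $X$, so $h$ is continuous. The sets $F_n$ and $L_n$ partition $X$, the map $h$ is injective on each of them, and their images partition $I$. Thus $h$ is a condensation.

Finally, in a Banach space of density $\k$, Riesz's lemma gives unit vectors $v_\a$, $\a<\k$, at mutual distance at least $\frac12$. The map $t\mapsto\sum_n8^{-n}v_{t(n)}$ is a closed embedding of $\k^\w$.
\end{proof}

\section{The side-by-side Sacks model}\label{sec:sacks}

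From now on, $V$ is a model of $\ch$ and $\k\geq\aleph_2$ is a cardinal of $V$.

Recall that a condition in $\Sacks_\k$ is a function $p$ from a countable subset of $\k$ to the nonempty perfect subsets of $2^\w$. We have $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(\a)\sub p(\a)$ for all $\a\in\dom(p)$. We write $[p]$ for the product of the sets $p(\a)$. This forcing is proper and has the $\aleph_2$-cc, so it preserves cardinals, and it forces $\continuum=(\k^{\aleph_0})^V$. See Baumgartner \cite{Baumgartner} for its basic theory.

Let $G$ be $\Sacks_\k$-generic over $V$, and let $s=\seq{s_\a}{\a<\k}$ be the generic reals. Unless we say otherwise, we work in $V[G]$. For $U\sub\k$ in $V$, let $V_U$ be the extension of $V$ by the part of $G$ with coordinates in $U$. By the product lemma, $s_\a\in V_U$ if and only if $\a\in U$. We say that $U$ \emph{supports} an analytic set, or a continuous map, if that set or map has a code in $V_U$. Sets and maps coded in a smaller model are always reinterpreted in $V[G]$.

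Let $C=(2^\w)^\w$. A \emph{box} is a product $Q=\prod_{k<\w}Q_k\sub C$ of nonempty perfect sets \emph{which is coded in $V$}. We use the same word for other countably infinite index sets. There are $\aleph_1$ boxes, and each is the image of $C$ under a coordinatewise homeomorphism coded in $V$. Note that if $Q$ and $Q'$ are boxes and $Q'\not\sub Q$, then $Q'$ has a sub-box disjoint from $Q$. The letter $e$, with or without subscripts, always denotes an injection $\w\to\k$ belonging to $V$. Thus $s\circ e$ is a point of $C$.

We use the usual fusion method in the following form. A \emph{grid} on a condition $p$ partitions each of finitely many factors $p(\a)$ into finitely many nonempty relatively clopen pieces. Choosing one piece from each of these partitions gives a condition below $p$, called a \emph{cell}. The cells form a finite maximal antichain below $p$. If $r$ is below a cell, then to \emph{shrink} that cell to $r$ is to replace each of its factors by the corresponding factor of $r$, adding any new coordinates of $r$ and leaving the other pieces alone. The result is a stronger condition with a grid, whose cells lie below the corresponding old cells.

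A \emph{fusion} is a construction of length $\w$, carried out in $V$, at each stage of which we refine the grid and then shrink finitely many times. We arrange that every coordinate is eventually partitioned, that each refinement splits every piece, and that the diameters of the pieces tend to $0$. The coordinatewise intersection is then a condition. All of this applies to boxes as well.

The following facts are standard, but we include the proof since the form of (3) is important below.

\begin{lemma}\label{lem:basic}
\
\begin{enumerate}
\item For every $x\in2^\w$ there are an injection $e$, a box $Q\ni s\circ e$, and a continuous $f:Q\to2^\w$ coded in $V$, such that $x=f(s\circ e)$. In particular, every analytic set has a countable support.
\item Suppose $s\circ e$ lies in the box $Q$, and $\ran(e)\cap U=\emptyset$. If $\mathcal D\in V_U$ is a set of boxes which is dense below $Q$, then $s\circ e$ lies in a member of $\mathcal D$.
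\item Suppose $A\sub C$ is analytic, $U$ supports $A$, and $s\circ e\in A$. Then there is a box $Q\ni s\circ e$ such that
$$\set{y\in Q}{y_k=s_{e(k)}\text{ whenever }e(k)\in U}\sub A.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a name $\dot x$, and below any given condition perform a fusion in which every cell of stage $n$ decides $\dot x\rest n$. Item (2) follows from the product lemma and the remark above about boxes not contained in $Q$.

For (3), let $\dot c$ be a name for a real coding $A$ which involves only coordinates in $U$. Suppose $p$ forces that $s\circ e$ is in the set coded by $\dot c$. In $V$, take a countable $M\prec H_\theta$ containing $\k,p,e,U,\dot c$. Perform a fusion below $p$, with every stage in $M$, so that the cells of stage $n$ belong to the $n$th dense open subset of $\Sacks_\k$ in $M$. The resulting condition $q$ has domain $M\cap\k$. By density we may assume $q\in G$.

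If $t\in[q]$, then the cells containing $t$ generate an $M$-generic filter $G_t\ni p$ whose sequence of generic reals is $t$. By upward absoluteness of analytic statements, $t\circ e$ is in the set coded by $\dot c[G_t]$. For each $n$, densely many conditions $r$ are such that $r\rest U$ decides $\dot c\rest n$. Hence $\dot c[G_t]$ depends only on $t\rest U$, and so it equals $\dot c[G]$ whenever $t$ agrees with $s$ on $U\cap M$. Therefore $Q=\prod_kq(e(k))$ is as required.
\end{proof}

The second part of the next lemma is a form of the familiar isomorphism-of-names argument, which was applied to Borel partitions by Miller \cite{Miller}.

\begin{lemma}\label{lem:many}
\
\begin{enumerate}
\item Suppose $e_\a$, $\a<\w_2$, have pairwise disjoint ranges, and all the points $s\circ e_\a$ lie in a box $P$. Then there is a box $Q\sub P$, every sub-box of which contains $\aleph_2$ of these points.
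\item If $X\sub2^\w$ and $|X|\geq\aleph_2$, then there is a continuous $\varphi:C\to2^\w$ such that $\varphi[Q]\cap X$ is uncountable for every box $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), call a box \emph{small} if it contains at most $\aleph_1$ of the given points. By the $\aleph_2$-cc, the set of small boxes belongs to some $V_U$ with $|U|\leq\aleph_1$. Choose $\a$ such that $s\circ e_\a$ is in no small box and $\ran(e_\a)\cap U=\emptyset$. The sub-boxes of $P$ that are small, or that have no small sub-box, are dense below $P$. By Lemma~\ref{lem:basic}(2), one of them contains $s\circ e_\a$, and it must be of the second kind.

For (2), suppose $p$ forces that $\dot x_\a$, $\a<\w_2$, are distinct members of $X$. In $V$, use fusion to choose $p_\a\leq p$ and continuous $f_\a:[p_\a]\to2^\w$ such that $p_\a$ forces $\dot x_\a=f_\a(s\rest\dom(p_\a))$. We may require $\dom(p_\a)\supseteq[\w\cdot\a,\w\cdot\a+\w)$. Using $\ch$, we thin out to $\aleph_2$ indices for which the domains form a $\Delta$-system with root $R$, and each $\dom(p_\a)\setminus R$ is the range of an injection $e_\a$. Thinning again, we may assume that $r=p_\a\rest R$, the box $P=\prod_kp_\a(e_\a(k))$, and the map $f:[r]\times P\to2^\w$ induced by $f_\a$ do not depend on $\a$. Note that $r\leq p$.

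Let $Q\sub P$ be a box and let $r'\leq r$. For all but countably many of our indices $\a$, the range of $e_\a$ misses $\dom(r')$. Assigning $Q_k$ to $e_\a(k)$ for every $k$ then extends $r'$ to a condition below $p_\a$, which forces $\dot x_\a\in f[\{s\rest R\}\times Q]$. Hence $r$ forces that $\varphi=f(s\rest R,\cdot)$ has the desired property, once $P$ is identified with $C$.
\end{proof}

\section{A condensation of $\k^\w$}\label{sec:condense}

Let $Y=\set{s_\a}{\a<\k}$, let $\zero\in2^\w$ be the zero sequence, and let $Y_0=Y\cup\{\zero\}$. Every real is a continuous function of a sequence from $Y$, and only $\aleph_1$ functions are needed. To get a condensation we must make this representation unique.

The first step is to separate the coordinates that a function uses from those it ignores. We allow the answer to depend on the earlier coordinates. The proof is a splitting argument of the kind used by Kanovei and Lyubetsky \cite{KL}; see also Notaro \cite{Notaro} for the degrees of constructibility in this model.

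\begin{lemma}\label{lem:canon}
In $V$, let $Q$ be a box and $f:Q\to2^\w$ continuous. There are a box $P\sub Q$ and relatively clopen sets $O_k\sub P$, with membership of $y$ in $O_k$ depending only on $y\rest k$, such that for all $y,y'\in P$:
\begin{enumerate}
\item if $y\notin O_k$, and $y$ and $y'$ differ only in coordinate $k$, then $f(y)=f(y')$;
\item if $y\in O_k$ and $y_k\neq y'_k$, then $f(y)\neq f(y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $f$ \emph{ignores} $k$ on a box if it takes equal values at any two points of that box which differ only in coordinate $k$. We perform a fusion in which the grid of stage $n$ partitions exactly the coordinates below $n$. There are two tasks at stage $n$.

First, go through the cells in turn. If $f$ ignores $n$ on some sub-box of a cell, shrink the cell to such a sub-box. Otherwise call the cell \emph{$n$-active}.

Second, consider in turn each $k<n$ and each pair $R,R'$ of cells such that $R_k\neq R'_k$ and $R$ lies inside a $k$-active cell of stage $k$. We shrink so that $f[R]\cap f[R']=\emptyset$. To see that this is possible, let $\Delta=\set{i}{R_i\neq R'_i}$. If we had $f(y)=f(y')$ for all $y\in R$ and $y'\in R'$ that agree off $\Delta$, then $f$ would ignore $k$ on $R$, which it does not. So there are such $y$ and $y'$ with $f(y)\neq f(y')$. Shrink $R$ and $R'$ to small relatively clopen boxes around $y$ and $y'$ having the same factors off $\Delta$.

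Let $P$ be the result of the fusion, and let $O_k$ be the part of $P$ covered by the $k$-active cells. The first task ensures (1), and the second ensures (2).
\end{proof}

By absoluteness, (1) and (2) remain true in $V[G]$. Define a \emph{chart} to be a continuous injection, coded in $V$, from a compact subset of $2^\w$ into $C$.

\begin{lemma}\label{lem:chart}
For every $x\in2^\w$ there is a chart $g$, defined at $x$, such that $g(x)\in Y_0^\w$ and every member of $Y\cap V[x]$ is a term of $g(x)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, we can write $x=f(s\circ e)$ with $s\circ e\in P$, where $f$, $P$, and the $O_k$ are as in Lemma~\ref{lem:canon}. Fix $d\in P\cap V$, and consider the compact set
$$N=\set{z\in P}{z_k=d_k\text{ for every }k\text{ with }z\notin O_k}.$$
Define a continuous $\iota:N\to C$ by letting $\iota(z)_k=z_k$ if $z\in O_k$, and $\iota(z)_k=\zero$ otherwise. If two points of $N$ first differ in coordinate $k$, then both are in $O_k$. Hence $f\rest N$ and $\iota$ are injective, and $g=\iota\circ(f\rest N)^{-1}$ is a chart.

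Let $y^0=s\circ e$. If $y^k\in O_k$, let $y^{k+1}=y^k$. Otherwise obtain $y^{k+1}$ from $y^k$ by changing coordinate $k$ to $d_k$. By Lemma~\ref{lem:canon}(1), $f(y^k)=x$ for all $k$. The $y^k$ converge to some $z$, and $z\rest k=y^k\rest k$ for all $k$. It follows that $z\in N$ and $f(z)=x$. Thus $g(x)_k=\zero$ if coordinate $k$ was changed, and $g(x)_k=s_{e(k)}$ if it was not.

Suppose $s_\a$ is not a term of $g(x)$. Then either $\a\notin\ran(e)$, or $\a=e(k)$ and coordinate $k$ was changed. In the first case $y^0\in V_{\k\setminus\{\a\}}$, and in the second $y^{k+1}\in V_{\k\setminus\{\a\}}$. In both cases $x\in V_{\k\setminus\{\a\}}$, and so $s_\a\notin V[x]$.
\end{proof}

A real may have many such charts. The next step is to choose among them in a Borel way.

\begin{theorem}\label{thm:structure}
The set $2^\w\setminus Y$ is a disjoint union of at most $\aleph_1$ sets of the form $\set{x\in B}{g(x)\in Y_0^\w}$, where $g$ is a chart and $B\sub\dom(g)$ is Borel.
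\end{theorem}
\begin{proof}
Write the set of charts as a continuous increasing union of countable sets $\Gamma_\xi$, $\xi<\w_1$, with the chart $x\mapsto(x,\zero,\zero,\dots)$ in $\Gamma_0$. Write $2^\w\cap V=\bigcup_{\xi<\w_1}E_\xi$ in the same way. For $g\in\Gamma_\xi$, let $D_{\xi,g}$ be the set of $x\in\dom(g)$ with the following property:
\begin{itemize}
\item[$(*)$] if $h\in\Gamma_\xi$ is defined at $x$, and $z$ is a term of $h(x)$, then either $z\in E_\xi$, or there is some $\gamma\in\Gamma_\xi$, defined at $z$, such that $\gamma(z)$ and $g(x)$ have a nonzero term in common.
\end{itemize}
This is a Borel set. Let $A_{\xi,g}=\set{x\in D_{\xi,g}}{g(x)\in Y_0^\w}$.

We first check that these sets cover $2^\w$. Given $x$, choose $g$ as in Lemma~\ref{lem:chart}. Suppose $z$ is a term of $h(x)$ for some chart $h$, and $z\notin V$. The same lemma gives a chart $\gamma$ with $\gamma(z)\in Y_0^\w$. Since $\gamma$ is injective and $z\notin V$, some term of $\gamma(z)$ is nonzero. That term belongs to $Y\cap V[x]$, so it is also a term of $g(x)$. Thus each requirement in $(*)$ is met at some countable stage. Closing off, we find $\xi<\w_1$ with $g\in\Gamma_\xi$ and $x\in A_{\xi,g}$.

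Now let $x\in A_{\xi,g}$ and $h\in\Gamma_\xi$, and let $z$ be a term of $h(x)$. We claim that
$$z\in Y\quad\Longleftrightarrow\quad z\text{ is a nonzero term of }g(x).$$
The implication from right to left holds because $g(x)\in Y_0^\w$. Conversely, if $z=s_\a$ then $z\notin E_\xi$, so by $(*)$ some nonzero term $s_\b$ of $g(x)$ belongs to $V[s_\a]$. This forces $\b=\a$, and the claim follows.

The right-hand side of this equivalence is a Borel condition on $x$. Consequently $A_{\eta,h}\cap A_{\xi,g}$ is relatively Borel in $A_{\xi,g}$ whenever $\eta\leq\xi$ and $h\in\Gamma_\eta$. By our choice of $\Gamma_0$, so is $Y\cap A_{\xi,g}$. Well-order the pairs $(\xi,g)$ with the first coordinate taking precedence, and remove from each $A_{\xi,g}$ the set $Y$ and the countably many earlier sets. What remains has the required form.
\end{proof}

\begin{theorem}\label{thm:condense}
In $V[G]$, the space $\k^\w$ condenses onto $2^\w$ and onto $\R$, and every Banach space of density $\k$ condenses onto the Hilbert cube.
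\end{theorem}
\begin{proof}
Give $Y_0$ the discrete topology. The resulting product topology on $Y_0^\w$ makes it a copy of $\k^\w$, and is finer than the topology inherited from $C$. If $g$ and $B$ are as in Theorem~\ref{thm:structure}, then $g[B]\cap Y_0^\w$ is Borel in $Y_0^\w$, and $g^{-1}$ condenses it onto $\set{x\in B}{g(x)\in Y_0^\w}$. By Lemma~\ref{lem:stone}(1), some closed subset of $\k^\w$ condenses onto the latter set.

Let $Z$ be the topological sum of these closed sets and the discrete space $Y$. Then $Z$ condenses onto $2^\w$, is homeomorphic to a closed subset of $\k^\w$, and contains a closed discrete set of size $\k$. By Lemma~\ref{lem:stone}(2), $Z^\w\approx\k^\w$. Hence $\k^\w$ condenses onto $(2^\w)^\w\approx2^\w$.

It follows that $\k^\w\approx\k^\w\times\w^\w$ condenses onto $2^\w\times\w^\w\approx\w^\w$, which in turn condenses onto $\R$ \cite[Exercise 7.15]{Kechris}. The assertion about Banach spaces follows from Theorem~\ref{thm:cube}.
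\end{proof}

For smaller weights the opposite is true. Arguments like the following one, which cover a space by separable closed subspaces, were used for the Cohen model in \cite{BM} and \cite{Osipov2}.

\begin{theorem}\label{thm:smaller}
In $V[G]$, if $\aleph_1<\mu<\k$, then no completely metrizable space of weight $\mu$ condenses onto a compact metric space.
\end{theorem}
\begin{proof}
Suppose $X$ is a complete metric space of weight $\mu$, and $h$ condenses $X$ onto a compact $K\sub[0,1]^\w$. Fix a dense set $\set{x_i}{i<\mu}\sub X$ and a Borel isomorphism $b:K\to2^\w$. For each countable $a\sub\mu$ in $V$, let $A_a$ be the image under $b\circ h$ of the closure of $\set{x_i}{i\in a}$. By properness, the sets $A_a$ cover $2^\w$. Also,
$$A_a=\set{b\big(\textstyle\lim_nh(x_{i_n})\big)}{\seq{i_n}{n<\w}\in a^\w\text{ and }\seq{x_{i_n}}{n<\w}\text{ is Cauchy}}.$$
So $A_a$ is analytic, with a code computed from $a$, a code for $b$, the distances between the $x_i$, and the points $h(x_i)$. By the $\aleph_2$-cc, a single set $U$ of size at most $\mu$ supports all the $A_a$.

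Let $D\sub X$ be discrete of size $\aleph_2$, and let $D'=b[h[D]]$. Each $A_a$ contains only countably many points of $D'$. Apply Lemma~\ref{lem:many}(2) to $D'$ to get $\varphi$, and enlarge $U$ by a countable set so that it supports $\varphi$. Since $\mu<\k$, there is an $e$ with $\ran(e)\cap U=\emptyset$. Choose $a$ with $\varphi(s\circ e)\in A_a$. By Lemma~\ref{lem:basic}(3), $\varphi^{-1}[A_a]$ contains a box. But then $A_a\cap D'$ is uncountable, a contradiction.
\end{proof}

\section{Borel partitions have size $\aleph_1$ or $\continuum$}\label{sec:partition}

The proof of Theorem~\ref{thm:smaller} uses coordinates lying outside the supports of all the relevant sets. For a partition of size $\k$ there may be none. The most we can find is an infinite set of coordinates meeting each support in a finite set. We overcome this by constructing a real whose place in the partition is not determined by any finite number of these coordinates.

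Call a partition of $C$ \emph{diffuse} if it consists of fewer than $\continuum$ Borel sets, none of which contains a box. Our goal is to prove that there are no diffuse partitions. If $\P$ is a partition of the target of a map $f$, we write $f^{-1}\P$ for the set of nonempty preimages of its members.

\begin{lemma}\label{lem:ad}
Let $\mathcal U$ be a family of fewer than $\continuum$ countable subsets of $\k$, each belonging to $V$. There are injections $e_\a$, $\a<\w_2$, with pairwise disjoint ranges, such that $\ran(e_\a)\cap U$ is finite for all $\a$ and all $U\in\mathcal U$.
\end{lemma}
\begin{proof}
In $V$, split $\k$ into $\aleph_2$ sets of size $\k$. Each of them can be identified with the tree $\k^{<\w}$, and so carries an almost disjoint family of $(\k^{\aleph_0})^V=\continuum$ countably infinite sets. By $\ch$ in $V$, each $U\in\mathcal U$ has infinite intersection with at most $\aleph_1$ members of such a family. Since $|\mathcal U|\cdot\aleph_1<\continuum$, each family has a member that is almost disjoint from every $U\in\mathcal U$.
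\end{proof}

Let $\P$ be a partition of $C$, let $Q$ be a box, and let $m<\w$. Say that $(Q,m)$ is \emph{good} for $\P$ if for every box $Q'\sub Q$ and every point $b\in Q$, the set
$$\textstyle\prod_{k<m}Q'_k\times\prod_{k\geq m}\{b_k\}$$
meets at least two members of $\P$. The point $b$ need not be in $V$. A good pair stays good if $Q$ is replaced by a sub-box or $m$ is increased.

\begin{lemma}\label{lem:good}
If $\P$ is diffuse and $P$ is a box, then there is a pair $(Q,m)$, good for $\P$, with $Q\sub P$.
\end{lemma}
\begin{proof}
Identifying $P$ with $C$ coordinatewise, we may assume $P=C$. Choose a countable support $U_B$ for each $B\in\P$, and apply Lemma~\ref{lem:ad} to these sets. Let $B_\a$ be the member of $\P$ containing $s\circ e_\a$. Since $B_\a$ contains no box, Lemma~\ref{lem:basic}(3) shows that $\ran(e_\a)$ meets $U_{B_\a}$. Hence the map $\a\mapsto B_\a$ is countable-to-one.

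Because $\ran(e_\a)\cap U_{B_\a}$ is finite, the same lemma gives a box $Q^*\ni s\circ e_\a$ and an $m<\w$ such that
$$\set{y\in Q^*}{y\rest m=(s\circ e_\a)\rest m}\sub B_\a.$$
Passing to a set of $\aleph_2$ indices, we may assume that $Q^*$ and $m$ do not depend on $\a$. Let $Q\sub Q^*$ be the box given by Lemma~\ref{lem:many}(1).

Suppose $Q'\sub Q$ is a box and $b\in Q$. There are $\a$ and $\b$ such that $s\circ e_\a$ and $s\circ e_\b$ lie in $Q'$ and $B_\a\neq B_\b$. Changing all coordinates $k\geq m$ of these two points to $b_k$ produces a point of $B_\a$ and a point of $B_\b$. So $(Q,m)$ is good.
\end{proof}

We now use good pairs to feed parameters into a diffuse partition while keeping it diffuse. Give $2^\w$ the metric $2^{-n}$, where $n$ is the first place of disagreement. Lipschitz constants for maps on $C$ refer to the supremum of the distances in the coordinates, although $C$ keeps its product topology. Fix in $V$ a bijection $\pair{\cdot}{\cdot}:\w\times\w\to\w$ with $\pair{k}{j}\geq j$. Define a homeomorphism $H:C\to C$ by
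$$H(w)_k(\pair{j}{l})=w_{\pair{k}{j}}(l).$$
Thus coordinate $k$ of $H(w)$ interleaves the coordinates $\pair{k}{j}$, $j<\w$, of $w$. The map $H$ is $1$-Lipschitz and carries boxes to boxes. In particular, if $\P$ is diffuse then so is $H^{-1}\P$.

To each box $Q$ and $m<\w$ we associate, in $V$, a continuous map $\sigma:C\times C\to C$, called the \emph{substitution} of $(Q,m)$. Choose $\frac12$-Lipschitz injections $\psi_i:2^\w\to Q_i$; for instance, use the canonical parametrization of a perfect subset of $Q_i$ on which the first digit is constant. Then put
$$\sigma^y(z)=\sigma(y,z)=H(w),\quad\text{where }
w_{\pair{k}{j}}=\begin{cases}
\psi_{\pair{k}{j}}(y_k)&\text{if }j=m,\\
\psi_{\pair{k}{j}}(z_{\pair{k}{j}})&\text{if }j\neq m.
\end{cases}$$

\begin{lemma}\label{lem:sub}
Let $\sigma$ be the substitution of $(Q,m)$.
\begin{enumerate}
\item Each $\sigma^y$ is $\frac12$-Lipschitz.
\item Coordinate $k$ of $\sigma^y(z)$ depends only on $y_k$ and the $z_{\pair{k}{j}}$, $j<\w$, and it determines $y_k$.
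\item If $\P$ is diffuse and $(Q,m)$ is good for $H^{-1}\P$, then $(\sigma^y)^{-1}\P$ is diffuse for every $y\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) follow from the definition. For (3), let $P$ be a box. As $z$ ranges over $P$, the point $w$ ranges over a product of nonempty subsets of the $Q_i$. No $i<m$ has the form $\pair{k}{m}$, so the first $m$ factors of this product are those of the box $\prod_i\psi_i[P_i]\sub Q$. Since $(Q,m)$ is good, the product meets two members of $H^{-1}\P$. Hence $\sigma^y[P]$ meets two members of $\P$.
\end{proof}

\begin{theorem}\label{thm:diffuse}
In $V[G]$, if $C$ is partitioned into fewer than $\continuum$ Borel sets, then one of them contains a box.
\end{theorem}
\begin{proof}
Suppose some condition $p$ forces that $\P_0$ is a diffuse partition. (We do not distinguish names from their values in the notation.) By Lemma~\ref{lem:ad}, we may strengthen $p$ and fix a countably infinite $S\sub\k$ in $V$ such that $p$ forces every member of $\P_0$ to have a support meeting $S$ in a finite set. In $V$, split $S$ into the ranges of injections $e_n$, $n<\w$, and let $y^n=s\circ e_n$.

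We construct, by a fusion below $p$, a sequence of substitutions $\sigma_n$ such that each of the partitions
$$\P_{n+1}=\big(\sigma_n^{y^n}\big)^{-1}\P_n$$
is forced to be diffuse. At stage $n$ the current condition forces that $\P_n$, and hence $H^{-1}\P_n$, is diffuse. Go through its cells in turn. By Lemma~\ref{lem:good}, we can shrink each cell so that it forces some specific pair $(Q,m)$ to be good for $H^{-1}\P_n$. Moreover, we can take $Q$ inside the box chosen for the previous cell, and $m$ at least as large as the integer chosen for it. Then every cell forces that the last pair is good, and so the whole condition does too. Let $\sigma_n$ be the substitution of this pair. By Lemma~\ref{lem:sub}(3), $\P_{n+1}$ is forced to be diffuse.

Let $q$ be the result of the fusion. We assume $q\in G$ and derive a contradiction. The purpose of the fusion was to ensure that the entire sequence $\seq{\sigma_n}{n<\w}$ is in $V$.

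For $t=\seq{t^n}{n<\w}\in C^\w$, define
$$\Phi_n(t)=\lim_{l\to\infty}\ \sigma_n^{t^n}\circ\sigma_{n+1}^{t^{n+1}}\circ\dots\circ\sigma_{n+l}^{t^{n+l}}(\zero,\zero,\dots).$$
By Lemma~\ref{lem:sub}(1), this limit exists uniformly in $t$. So $\Phi_n:C^\w\to C$ is continuous and coded in $V$. It depends only on the $t^i$ with $i\geq n$, and
$$\Phi_n(t)=\sigma_n^{t^n}(\Phi_{n+1}(t)).$$

We regard $C^\w$ as $(2^\w)^{\w\times\w}$, and claim that $\Phi_n[P]$ contains a box whenever $P\sub C^\w$ is a box. Make $\w\times\w$ into a forest in which the children of $(i,k)$ are the pairs $(i+1,\pair{k}{j})$, $j<\w$. By Lemma~\ref{lem:sub}(2), coordinate $k$ of $\Phi_n(t)$ depends only on the coordinates of $t$ at $(n,k)$ and its descendants. These sets of coordinates are disjoint for different $k$, so $\Phi_n[P]$ is a product of compact sets. Each factor is uncountable, because coordinate $k$ of $\Phi_n(t)$ determines $t^n_k$. Choosing in $V$ a perfect subset of each factor gives a box contained in $\Phi_n[P]$, and this inclusion persists to $V[G]$ by absoluteness. This proves the claim.

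Now let $y=\seq{y^n}{n<\w}$, and let $B$ be the member of $\P_0$ containing $\Phi_0(y)$. The Borel set $\Phi_0^{-1}[B]$ has a support $U$ with $U\cap S$ finite. Choose $n$ so that $U$ misses $\ran(e_i)$ for all $i\geq n$. By Lemma~\ref{lem:basic}(3), there is a box $P\ni y$ such that $\Phi_0(t)\in B$ whenever $t\in P$ and $t^i=y^i$ for all $i<n$. Since $\Phi_n$ does not depend on $t^0,\dots,t^{n-1}$, this says that
$$\sigma_0^{y^0}\circ\dots\circ\sigma_{n-1}^{y^{n-1}}\big[\Phi_n[P]\big]\sub B.$$
So $\Phi_n[P]$ lies inside one member of $\P_n$. By the claim, that member contains a box, although $\P_n$ is diffuse.
\end{proof}

\begin{theorem}\label{thm:spectrum}
In $V[G]$, $\bor=\{\aleph_1,\continuum\}$.
\end{theorem}
\begin{proof}
Suppose $\P$ is a partition of $2^\w$ into Borel sets with $\aleph_2\leq|\P|<\continuum$. Let $X$ contain exactly one point from each member of $\P$, and let $\varphi:C\to2^\w$ be given by Lemma~\ref{lem:many}(2). The image of every box meets uncountably many members of $\P$. Hence $\varphi^{-1}\P$ is diffuse, contrary to Theorem~\ref{thm:diffuse}.
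\end{proof}

By Theorems~\ref{thm:condense} and \ref{thm:spectrum}, $\k$ belongs to $\ban\setminus\bor$ in $V[G]$ precisely when $\k^{\aleph_0}>\k$ in $V$. We single out two instances of this.

\begin{corollary}\label{cor:gch}
Assume $\gch$, and let $\k$ be any uncountable cardinal of countable cofinality, such as $\aleph_\w$.
\begin{enumerate}
\item $\Sacks_\k$ forces that $\k^\w$ condenses onto $\R$, that $\ban=\{\aleph_1,\k,\k^+\}$, and that $\bor=\{\aleph_1,\k^+\}$.
\item $\Sacks_{\k^+}$ forces that $\ban=\bor=\{\aleph_1,\k^+\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Both posets force $\continuum=\k^+$. Apply Theorems~\ref{thm:condense}, \ref{thm:smaller}, and \ref{thm:spectrum}, together with the inclusion $\bor\sub\ban$.
\end{proof}

These two extensions have the same cardinals and the same Borel partition spectrum, but they give opposite answers to Banach's problem for spaces of density $\k$.

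\begin{corollary}\label{cor:regular}
Relative to large cardinals, it is consistent that every Banach space of density $\aleph_{\w+1}$ condenses onto the Hilbert cube, while $\R$ has no partition into $\aleph_{\w+1}$ Borel sets.
\end{corollary}
\begin{proof}
Magidor \cite{Magidor} constructed, from large cardinals, a model in which $\gch$ holds below $\aleph_\w$ and $\aleph_\w^{\aleph_0}=\aleph_{\w+2}$. Force over it with $\Sacks_\k$ for $\k=\aleph_{\w+1}$. Then $\continuum=\aleph_{\w+2}$, and Theorems~\ref{thm:condense} and \ref{thm:spectrum} apply.
\end{proof}

In all of our counterexamples, $\k^\w$ cannot be covered by $\k$ Polish spaces. On the other hand, there is no counterexample at $\k$ if $\k^\w$ can be partitioned into $\k$ Polish spaces. Covering and partitioning can differ \cite{Cov}, so an intermediate case remains.

\begin{question}
Suppose $\k\in\ban$, and $\k^\w$ can be covered by $\k$ Polish spaces. Must $\k$ belong to $\bor$?
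\end{question}

Our results also say nothing about densities strictly between $\k$ and $\continuum$ in $V[G]$. Excluding these would answer the following.

\begin{question}
Is it consistent, relative to large cardinals, that $\ban$ contains $\aleph_\w$ but not $\aleph_{\w+1}$?
\end{question}

\end{document}
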